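# A short proof of Yoshinobu's theorem on maximal convex subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshinobu proved in ZF that the existence of maximal convex subsets is equivalent to countable choice for reals in ℝ², to uniformization in ℝ³, and to the axiom of choice in arbitrary real vector spaces. We give a short, self-contained proof. An exchange argument reduces the problem to colouring a graph with countably many colours, and a 3×3 determinant replaces Moore's triod theorem. We also show that the statement for ℝ⁴ implies the existence of a Vitali set, which answers a question of Yoshinobu.

## 1. Introduction

We work in ZF. For a real vector space V, let MCV(V) be the statement that every subset of V has a convex subset that is maximal under inclusion. We use two fragments of the axiom of choice (AC).

- CC_ℝ: every family (Aₙ), n ∈ ω, of nonempty sets of reals has a choice function.
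- Unif_ℝ: every family (Aᵣ), r ∈ ℝ, of nonempty sets of reals has a choice function.

Clearly Unif_ℝ implies CC_ℝ.

**Theorem** (Yoshinobu [7]). *In ZF:*

1. *MCV(ℝ²) is equivalent to CC_ℝ.*
2. *MCV(ℝ³) is equivalent to Unif_ℝ.*
3. *MCV(V) holds for every real vector space V if and only if AC holds.*

### The previous proof

The difficult part is the construction of maximal convex sets in (1) and (2). To my knowledge, the only earlier proof is in [7, §§4–7]. It develops a theory of convex filtrations and face filtrations, and then builds the set in stages along the face lattice of a closed convex set.

In ℝ³ that proof also needs a G_δ refinement of the planar result and a procedure that removes crossings from a graph on a convex surface. It then uses a version of Moore's triod theorem [3] proved under weak choice, and ends with a case analysis of graphs of degree at most two.

### What is new

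We prove the full theorem, with three simplifications.

- A single graph, defined in any vector space, controls every extension step. Any independent set of this graph can be added all at once (Lemma 1). This removes both kinds of filtration and the face lattice. It also lets a countable set record the solution of the planar problem, so no G_δ coding is needed.
- In the last stage, a vertex of degree at least three has three linearly independent outer normals, and there are only countably many such points. This removes Moore's theorem, the realization of graphs on surfaces, and the treatment of crossings.
- One greedy recursion (Lemma 2) replaces the several separate recursions and the final case analysis.

From [7] I keep the outline: fix the closure first, treat flat pieces of the boundary by the planar case, and use uniformization on edges. The easy converse implications in §6 adapt the constructions of [7].

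Some of the ingredients have classical sources. Lemma 1 is a version for lines of a fact about segments and cap bodies (see [6, Lemma 2.1]). Lemma 4 is classical (see [5, Chapter 2]). Colouring a locally finite graph by basic open sets is a device from [2]. All of these are proved below.

Section 7, on ℝ⁴, is new and is not needed for the theorem.

### Conventions

"Countable" means that the set injects into ω. We write ]p,q[ for the open segment between distinct points p and q.

In ZF, each of the following injects into ℝ: the space ℝᵈ, the set of lines in ℝᵈ, and (ℝᵈ)^ω × ω. (A line is coded by its point nearest to 0 and its lexicographically positive unit direction.) So our choice principles apply to subsets of these sets, and in Unif_ℝ such subsets may also serve as index sets.

We use without proof one elementary fact, which needs no choice: a nonempty convex set in ℝᵈ has nonempty interior in its affine hull, and lies in the closure of that interior.

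## 2. The graph of live lines

Fix a subset X of a real vector space. Call a set S **admissible** if conv S ⊆ X. The union of an increasing sequence of admissible sets is admissible. For admissible S, the set of **candidates** is

$$S^*=\{p : S\cup\{p\}\text{ is admissible}\}.$$

A line is **S-live** if it contains at least two points of S\* and misses conv S. Let G(S) be the graph on S\* in which two distinct points are adjacent when the line through them is S-live.

The following monotonicity is immediate from the definitions.

> **(M)** If S ⊆ T are admissible, then conv T ⊆ T\* ⊆ S\*, and every T-live line is S-live.

**Lemma 1 (exchange).** *If S is admissible and P ⊆ S\* is independent in G(S), then S ∪ P is admissible.*

*Proof.* Let W = conv S and x ∈ conv(S ∪ P). Write x as a convex combination of points of W and points of P∖W, using as few of the latter as possible.

Suppose that two distinct points p, q ∈ P∖W occur, with weights α, β > 0. The line through them is not live, so it contains a point w = λp + μq of W, where λ + μ = 1. For every t,

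$$\alpha p+\beta q=(\alpha-t\lambda)p+(\beta-t\mu)q+tw,$$

and the total weight is the same on both sides. Increase t from 0 until one of the first two coefficients vanishes. This happens because λ or μ is positive. The result contradicts minimality.

So x ∈ W, or x ∈ conv(S ∪ {p}) for a single p ∈ P. In both cases x ∈ X. ∎

**Lemma 2 (greedy extension).** *Let S be admissible, let P₀, P₁, … be independent sets of G(S), and put P = ⋃ₙ Pₙ. Then there is an admissible T with*

$$S\subseteq T\subseteq S\cup P\qquad\text{and}\qquad T^*\cap P\subseteq T.$$

*If P = S\*, then T is a maximal convex subset of X.*

*Proof.* Define

$$T_0=S,\qquad T_{n+1}=T_n\cup(P_n\cap T_n^*),\qquad T=\bigcup_n T_n .$$

By (M), Lemma 1 and induction, each Tₙ is admissible, and hence so is T. If p ∈ T\* ∩ Pₙ, then p ∈ Tₙ\*, so p ∈ T.

If P = S\*, this gives T\* = T. Every convex K with T ⊆ K ⊆ X lies in T\*, and so equals T. This applies in particular to K = conv T. Thus T is convex and maximal. ∎

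Singletons are independent, so Lemma 2 applies to every countable P ⊆ S\*.

## 3. Geometry in ℝᵈ

No choice is used in this section.

**Lemma 3.** *Every nonempty X ⊆ ℝᵈ has a nonempty countable admissible subset S₀ with S₀\* ⊆ cl S₀.*

*Proof.* Take an affinely independent admissible set F of largest size, and let A be its affine hull. By maximality, F\* ⊆ A. The set Q of rational affine combinations of points of F is countable and dense in A. Lemma 2, applied to F and Q ∩ F\*, gives an admissible S₀ with F ⊆ S₀ ⊆ Q and S₀\* ∩ Q ⊆ S₀.

Let p ∈ S₀\* and K = conv(S₀ ∪ {p}). Then F ⊆ K ⊆ S₀\* ⊆ A. So the convex set K has nonempty interior in A, and K ∩ Q is dense in K. Since K ∩ Q ⊆ S₀, we get p ∈ cl S₀. ∎

Let C ⊆ ℝᵈ be convex. An **outer normal** at p ∈ C is a vector u ≠ 0 such that u·(x − p) ≤ 0 for all x ∈ C. The hyperplane through p perpendicular to u is then a **supporting hyperplane**. A supporting hyperplane H is a **facet hyperplane** if it is the affine hull of H ∩ C. A **corner** is a point of C with d linearly independent outer normals.

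**Lemma 4.** *A convex set C ⊆ ℝᵈ has only countably many facet hyperplanes and countably many corners.*

*Proof.* Consider the pairs (p,u) in which u is an outer normal at p ∈ C. If two such pairs satisfy p + u = q + v, then

$$|p-q|^2=v\cdot(p-q)+u\cdot(q-p)\le 0,$$

so the pairs are equal. Hence only countably many pairs satisfy p + u ∈ ℚᵈ. Call these pairs rational.

If H is a facet hyperplane with outer normal u, then {p + tu : p ∈ H ∩ C, t > 0} has nonempty interior. So H is determined by a rational pair (p, tu).

If p is a corner with independent outer normals u₁, …, u_d, then {p + Σ tᵢuᵢ : all tᵢ > 0} is nonempty and open, and each such Σ tᵢuᵢ is an outer normal at p. So p is the first entry of a rational pair. ∎

For the rest of this section, let d ∈ {2,3}, let X ⊆ ℝᵈ be nonempty, take S₀ from Lemma 3, and put **C = cl conv S₀**. Then S\* ⊆ C for every admissible S ⊇ S₀.

**Lemma 5.** *If S ⊇ S₀ is admissible, then every S-live line L lies in a supporting hyperplane of C.*

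*Proof.* This is the usual separation argument, which we include to show that it needs no choice. Project affinely along L onto ℝᵈ⁻¹, sending L to 0. The image K of conv S₀ is convex and omits 0. It suffices to put K in a closed half-space whose boundary contains 0. The preimage of that boundary then contains L, has C on one side, and meets C because L contains candidates.

For d = 2 this is clear. For d = 3, we may assume that K has points strictly on both sides of the y-axis. Then K meets that axis, and does so on only one side of 0, say above. If (x,y), (x′,y′) ∈ K and x′ < 0 < x, the segment joining them crosses the axis above 0. This says that y′/x′ < y/x. So m = inf{y/x : (x,y) ∈ K, x > 0} is finite, and y ≥ mx throughout K. ∎

**Lemma 6 (middle points).** *Let S ⊇ S₀ be admissible, and assume:*

> **(†)** *No supporting hyperplane of C contains two distinct S-live lines.*

*Suppose that on each S-live line L with at least three candidates we are given a candidate p(L) lying strictly between two others. Let S′ be S together with all the points p(L). Then S′ is admissible, and every S′-live line contains exactly two candidates of S′.*

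*Proof.* Let L′ be an S-live line through p(L). By Lemma 5, it lies in a supporting hyperplane H. The point p(L) ∈ H lies strictly between two points of C ∩ L, and C is on one side of H. So both of these points lie in H. Hence L ⊆ H, and L′ = L by (†).

Thus L is the only live line through p(L), and so no two of the given points are adjacent. By Lemma 1, S′ is admissible. An S′-live line is S-live and contains none of the given points, so it has only two candidates. ∎

## 4. CC_ℝ implies MCV(ℝ²)

**Proposition 7.** *Assume CC_ℝ. Every X ⊆ ℝ² has a countable admissible subset T for which no line is T-live.*

*Proof.* If X is empty, take T = ∅. Otherwise take S₀ and C as in §3. By Lemma 5, every S₀-live line supports C. It also contains two points of C, so it is a facet hyperplane. By Lemma 4 there are only countably many S₀-live lines.

Condition (†) is automatic in the plane, and CC_ℝ supplies the middle points for Lemma 6. We obtain a countable admissible set S with countably many live lines, each containing exactly two candidates. Let P be the set of candidates on these lines. It is countable, since the two candidates on each line can be ordered lexicographically.

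Lemma 2 gives a countable admissible T ⊇ S with T\* ∩ P ⊆ T. A T-live line would be S-live, so its points in T\* would lie in P, and hence in T. This is impossible, because a T-live line misses T. ∎

For this T, the graph G(T) has no edges. Lemma 2, with every Pₙ equal to T\*, therefore gives a maximal convex subset of X. ∎

## 5. Unif_ℝ implies MCV(ℝ³)

Assume Unif_ℝ. Let X ⊆ ℝ³ be nonempty, and take S₀ and C as in §3.

**Step 1. There is an admissible S₁ ⊇ S₀ satisfying (†).**

We first claim that, for any plane H, every countable admissible set S has a countable admissible superset with no live line contained in H.

Apply Proposition 7 inside H, with Y = S\* ∩ H in place of X. Let T be the resulting countable set, so that conv T ⊆ Y. Every point of conv(S ∪ T) lies in conv S, or in conv(S ∪ {t}) for some t ∈ conv T ⊆ S\*. So S ∪ T is admissible.

If p ∈ (S ∪ T)\* ∩ H, then (M) gives conv(T ∪ {p}) ⊆ S\* ∩ H = Y. That is, p is a candidate of T relative to Y. So an (S ∪ T)-live line in H would be T-live relative to Y, and there is no such line. This proves the claim.

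By Lemma 4, there is a sequence of planes H₀, H₁, … that includes every facet plane of C. By the claim and Unif_ℝ, there is a function f with the following property. For each n ∈ ω and each sequence s ∈ (ℝ³)^ω with admissible range, f(s,n) ∈ (ℝ³)^ω enumerates an admissible superset of that range with no live line in Hₙ.

Let s₀ enumerate S₀, with repetitions allowed, and put sₙ₊₁ = f(sₙ,n). Let S₁ be the union of the ranges of the sₙ. Then S₁ is admissible, and by (M) no facet plane contains an S₁-live line.

A supporting plane containing two distinct live lines would contain three non-collinear points of C, and so would be a facet plane. Hence S₁ satisfies (†).

**Step 2. There is an admissible S ⊇ S₁ such that all but countably many vertices of G(S) have degree at most two.**

Use Unif_ℝ to choose the middle points in Lemma 6. This gives an admissible S ⊇ S₁ for which every live line contains exactly two candidates. By (M), S still satisfies (†).

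Suppose that p has three distinct neighbours q₁, q₂, q₃ in G(S). The three live lines pqᵢ are then distinct. By Lemma 5, the line pqᵢ lies in a supporting plane, with outer normal uᵢ at p. By (†), this plane does not contain qⱼ for j ≠ i. So the numbers aᵢⱼ = uᵢ·(qⱼ − p) satisfy aᵢᵢ = 0, and aᵢⱼ < 0 for i ≠ j. Therefore

$$\det(a_{ij})=a_{12}a_{23}a_{31}+a_{13}a_{21}a_{32}<0 .$$

It follows that u₁, u₂, u₃ are linearly independent, so p is a corner of C. By Lemma 4 there are only countably many such p.

**Step 3. Colouring.**

For each open ball U with rational centre and radius, the set

$$P_U=\{p\in S^*\cap U : p\text{ has no neighbour in }U\}$$

is independent in G(S). Every vertex of degree at most two lies in one of these sets. Together with the singletons of the countably many other vertices, they form a countable cover of S\* by independent sets. By Lemma 2, X has a maximal convex subset. ∎

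## 6. The remaining implications

AC implies MCV(V) for every V, by Zorn's lemma. The three converse implications follow from a variant of [7, Lemma 2.4].

**Lemma 8.** *Let B ⊆ X ⊆ V, and let Γ be a graph on B. Suppose that for all distinct p, q ∈ X:*

- *if pq is an edge of Γ, then ]p,q[ ⊄ X;*
- *otherwise, ]p,q[ ⊆ X∖B.*

*If M is a maximal convex subset of X, then M ∩ B is a maximal independent set of Γ.*

*Proof.* The first condition makes M ∩ B independent. If I ⊇ M ∩ B is independent, the second condition makes (X∖B) ∪ I convex. This set contains M, so it equals M. Hence I = M ∩ B. ∎

In each case below, B is a disjoint union of nonempty blocks, and Γ joins distinct points of the same block. A maximal independent set then picks exactly one point from each block. Recall that ℝ injects into (0,1)∖ℚ in ZF.

**MCV(ℝ²) implies CC_ℝ.** We may assume that Aₙ ⊆ (n, n+1)∖ℚ. Let g: ℝ → ℝ be the convex function that equals x² at the integers and is affine between consecutive integers. Take the blocks {(a, g(a)) : a ∈ Aₙ}, and let

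$$X=B\cup\{(x,y): y>g(x)\}.$$

A segment joining two points of one block contains a point of the graph of g with rational first coordinate, and that point is not in X. Every other open segment with ends in X lies strictly above the graph. So Lemma 8 applies.

**MCV(ℝ³) implies Unif_ℝ.** We may assume that Aᵣ ⊆ ℝ∖ℚ. Take the blocks {(r, r², a) : a ∈ Aᵣ}, and let

$$X=B\cup\{(x,y,z): y>x^2\}.$$

A segment joining two points of one block contains a point (r, r², z) with z rational, which is not in X. By strict convexity of x², every other open segment with ends in X lies in {y > x²}. So Lemma 8 applies.

**MCV(V) for all V implies AC.** Let the blocks be any family of pairwise disjoint nonempty sets, and let V be the real vector space with their union B as a basis. Let X consist of B and all nonnegative linear combinations of B whose support meets at least two blocks.

The midpoint of two points of one block is not in X. For any other pair of distinct points p, q ∈ X, each point of ]p,q[ is nonnegative and its support meets at least two blocks. So Lemma 8 gives a transversal of the family.

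This completes the proof of the theorem. ∎

## 7. Dimension four

Yoshinobu asked whether MCV(ℝ⁴) is equivalent to MCV(ℝ³), and whether it implies the existence of non-regular sets of reals [7, Question 9.1]. Lemma 8 answers this when combined with the classical neighbourliness of the moment curve [1].

**Proposition 9.** *MCV(ℝ⁴) implies that every graph on ℝ has a maximal independent set. In particular, it implies that a Vitali set exists.*

*Proof.* Let γ(t) = (t, t², t³, t⁴), B = γ[ℝ] and K = conv B. Use γ to transfer the given graph to a graph Γ on B. Obtain X from K by deleting ]p,q[ for every edge pq of Γ.

For s, t ∈ ℝ, there is an affine function on ℝ⁴ whose value at γ(x) is (x − s)²(x − t)². It is nonnegative on K, and its zero set in K is the closed segment [γ(s), γ(t)]. So if p, q ∈ K and ]p,q[ meets this segment, then both p and q belong to the segment.

Taking s = t shows that no open segment with ends in K meets B. In particular, B ⊆ X. If p, q ∈ X and ]p,q[ meets a deleted segment, then p and q lie in its closure. They must then be its two ends, so pq is an edge. Thus the hypotheses of Lemma 8 hold, and the first assertion follows.

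For the second, join two distinct reals when their difference is rational. A maximal independent set of this graph is a Vitali set. ∎

The axiom AD_ℝ, determinacy of games on the reals, implies Unif_ℝ: consider the game in which one player plays r and the other must answer with a member of Aᵣ. It also implies that every set of reals is Lebesgue measurable [4], which rules out a Vitali set. Hence, if ZF + AD_ℝ is consistent, MCV(ℝ³) does not imply MCV(ℝ⁴) over ZF.
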